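\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\gt}[1]{\xrightarrow{#1}}
\newcommand{\el}{\operatorname{el}}
\newcommand{\bare}{\operatorname{bare}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\xs}{\bar{x}}

\begin{document}

\title{A short proof that semantic finiteness of pushdown processes\\
and first-order grammars is decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jan\v{c}ar proved that one can decide whether a term of a first-order grammar
is bisimilar to a state of some finite system. This covers pushdown automata
with deterministic popping $\varepsilon$-steps. His proof calls
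S\'enizergues's decision procedure for bisimilarity. G\"oller and Parys later
removed this dependence while determining the complexity of the problem.

We give a short proof of the decidability theorem, from the definitions.
It isolates a counting argument of G\"oller and Parys as one lemma on regular
terms, and combines it with an extremal choice of a loop in a finite graph.
It needs no decision procedure for bisimilarity and no Ramsey argument, and
$\varepsilon$-steps require no separate case.
\end{abstract}

\section{Introduction}\label{sec:intro}

A system with infinitely many states may still behave like a finite one, and it
is natural to ask whether this can be recognized. For pushdown automata (PDA)
and language equivalence this is the regularity problem. It is undecidable in
general, but decidable for deterministic PDA, as shown by Stearns~\cite{Stearns}
and, with a better bound, by Valiant~\cite{Valiant}.

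For bisimulation equivalence, or bisimilarity~\cite{Milner}, the problem is
decidable even for nondeterministic PDA. Jan\v{c}ar~\cite{Jancar20} proved this
for first-order grammars, which correspond to PDA whose $\varepsilon$-steps are
deterministic and popping. He shows, using Ramsey's theorem, that semantic
infiniteness always has an ultimately periodic witness. To verify a witness he
uses the decidability of bisimilarity, a deep theorem of
S\'enizergues~\cite{Seni05} (see also~\cite{Jancar21}).

G\"oller and Parys avoided that theorem by bounding the size of an equivalent
finite system. They first gave an elementary bound for PDA without
$\varepsilon$-steps~\cite{GP20}. They then gave a doubly exponential bound in the
presence of deterministic $\varepsilon$-steps, and showed that the problem is
2-EXPTIME-complete~\cite{GP23}. The proof of the latter bound goes through
decompositions of stacks, an analysis of popping runs, and systems of
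descriptions of equivalence classes.

\emph{Contribution of this paper.}
We give a short self-contained proof of Jan\v{c}ar's theorem in its full
generality. Call a term \emph{$s$-small} if it is bisimilar to a term, possibly
infinite, with at most $s$ distinct subterms. We compute a number $s^*$ such
that, if the initial term is semantically finite, then all terms reachable from
it are $s^*$-small. This leaves only a finite check. The number $s^*$ is
obtained in three steps.
\begin{enumerate}
\item An $s$-small term that coincides on its top $O(s^2)$ levels with a term
$L$ having at most $s$ subterms is bisimilar to $L$ (Lemma~\ref{lem:gap}).
\item Hence, if pumping a substitution on top of some terms yields only finitely
many classes, then it reaches the class of its limit quickly. The terms
underneath are then small, provided that those which the pumping never buries
are small (Lemma~\ref{lem:pump}).
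\item This proviso is met by pumping a loop that leaves as few terms unburied as
possible. So going around any loop, however long, preserves smallness up to a
fixed polynomial (Lemma~\ref{lem:loop}). Every reachable term is built by
boundedly many loops and single steps.
\end{enumerate}

\emph{Remark on the relation to earlier proofs.}
The framework, the normalization of grammars, and the comparison of pumped terms
with their regular limit come from~\cite{Jancar20}. The counting idea in the
proof of Lemma~\ref{lem:gap} is due to G\"oller and Parys~\cite{GP23}. They bound
the number of repetitions of a stack segment by following a run along which
equivalence levels decrease, and describing the end of a parallel run by its
last few pushes. Replacing subterms without changing an equivalence level is the
balancing technique of equivalence proofs such as~\cite{Jancar21}. The final
check follows the standard approach to comparing a process with a finite
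system~\cite{JK97,KM10}.

The simplification has two sources. First, Lemma~\ref{lem:gap} speaks about
arbitrary terms, with no periodicity and no choice of shortest runs, and the size
of a regular term is the only description of a class that we need. Second, the
extremal loop in Lemma~\ref{lem:loop}, an instance of the familiar device of
taking a transformation of minimal rank, does the work of the Ramsey argument and
of the stack decompositions. The resulting bound is elementary, but weaker than
that of~\cite{GP23}.

\emph{Organization of the paper.}
Section~\ref{sec:prelim} gives the definitions and the theorem,
Section~\ref{sec:proof} the proof, and Section~\ref{sec:remarks} two remarks.
The appendix recalls a routine normalization.

\section{Basic Notions, and Result}\label{sec:prelim}

\subparagraph*{Bisimilarity and semantic finiteness.}
A \emph{labelled transition system} (LTS) consists of states and of transitions
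$p\gt{a}p'$ labelled by actions from a finite set. A relation on states is a
\emph{bisimulation} if, for each of its pairs, every transition of either state
is matched by an equally labelled transition of the other so that the targets
are again related. The largest bisimulation is \emph{bisimilarity}, written
$\sim$. It is an equivalence, and by a \emph{class} we mean a $\sim$-class.
A state is \emph{bisim-finite} if it is bisimilar to a state of a finite LTS.
Equivalently (take the quotient), the states reachable from it fall into
finitely many classes.

\subparagraph*{Regular terms and substitutions.}
Let $\calN$ be a finite set of \emph{nonterminals}, each with an arity. A
\emph{term} is a finite or infinite ordered tree built from nonterminals and
variables $x_1,x_2,\dots$, respecting the arities. Its \emph{size} is the number
of its distinct subterms. We consider only \emph{regular} terms, that is, terms
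of finite size. A term has size at most $s$ iff it is the unfolding of a rooted
graph with at most $s$ nodes, called a \emph{graph presentation}. The
\emph{root-successors} of $A(G_1,\dots,G_n)$ are $G_1,\dots,G_n$, and $A(\xs)$
abbreviates $A(x_1,\dots,x_n)$.

A \emph{substitution} $\theta$ maps a finite set of variables to terms, its
\emph{values}. The term $F\theta$ arises from $F$ by replacing each variable $x$
with its value $x\theta$. Composition is given by $x(\sigma\tau)=(x\sigma)\tau$.

\subparagraph*{First-order grammars.}
A \emph{grammar} $\calG=(\calN,\Sigma,\calR)$ has a finite set $\Sigma$ of actions
and a finite set $\calR$ of \emph{rules} $A(\xs)\gt{a}E$, where $a\in\Sigma$ and
$E$ is a finite term whose variables are among $\xs$. It generates an LTS on the
regular terms, with the transitions $A(\xs)\theta\gt{a}E\theta$ for all rules and
all $\theta$. Variables have no transitions.

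\subparagraph*{Main result.}
We reprove the main theorem of~\cite{Jancar20}.

\begin{theorem}\label{th:main}
It is decidable, for a grammar $\calG$ and a regular term $E_0$ given by a graph
presentation, whether $E_0$ is bisim-finite.
\end{theorem}

The result for PDA with deterministic popping $\varepsilon$-steps follows by the
standard translation of such PDA to grammars~\cite[Appendix]{Jancar20}.

\section{Proof of Theorem~\ref{th:main}}\label{sec:proof}

\subparagraph*{Conventions.}
Fix $\calG$ and $E_0$. We may assume that $E_0$ has no variables, since they can
be replaced with a fresh nullary nonterminal that has no rules. The substitutions
$\theta,\theta',\lambda$ below have variable-free values, and all states that we
compare are variable-free. The word \emph{reachable}, on its own, means reachable
from $E_0$.

Let $m\geq1$ bound the arities, and let $r\geq 1$ bound the sizes of the
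right-hand sides of the rules. A transition increases the size of a term by at
most $r$. We may assume that $\calG$ is \emph{normalized}: we know a number
$d\geq1$ such that each $A(\xs)$ reaches each of its variables in at most $d$
steps (see the appendix). So a term reaches any subterm at depth $k$ in at most
$kd$ steps.

\subsection{Eq-levels, pushes, and checking a given bound}

\subparagraph*{Eq-levels.}
Let $\sim_0$ relate all terms. Let $H\sim_{k+1}H'$ if every transition of either
term is matched by an equally labelled transition of the other with
$\sim_k$-related targets. By induction on $k$, the relations
${\sim_0}\supseteq{\sim_1}\supseteq\cdots$ are decidable equivalences of finite
index. Their intersection $\sim_\omega$ equals $\sim$, since the LTS is finitely
branching. The \emph{eq-level} of two terms is
\[\el(H,H')=\max\{k\in\Nat\cup\{\omega\}\mid H\sim_k H'\}.\]
We put $\omega+1=\omega-n=\omega$ for $n\in\Nat$.

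\begin{proposition}\label{prop:basic}
Let $k\in\Nat\cup\{\omega\}$.
\begin{enumerate}
\item[(a)] If $H\sim_kH'$ and $H$ reaches $G$ in $n\leq k$ steps, then $H'$
reaches in $n$ steps some $G'\sim_{k-n}G$.
\item[(b)] If $\el(H,G)=k$ and $H\sim_{k+1}H'$, then $\el(H',G)=k$.
\item[(c)] If $F$ is a finite term and $x\theta\sim_kx\theta'$ for all its
variables $x$, then $F\theta\sim_kF\theta'$. If $F$ is not a variable, then even
$F\theta\sim_{k+1}F\theta'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Item (a) follows from the definition, and (b) from transitivity. For (c), note
that if $F$ is not a variable, then the transitions of $F\theta$ are exactly the
$F\theta\gt{a}F'\theta$ with $F\gt{a}F'$. So the first claim for $k$ implies the
second for $k$, which implies the first for $k+1$. The case $k=\omega$ follows by
intersection.
\end{proof}

\subparagraph*{Pushes.}
Let $F$ be a non-variable subterm of the right-hand side of a rule for $A$. We
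say that $F\theta$ arises from $A(\xs)\theta$ by a \emph{push} of \emph{type}
$(A,F)$. There are at most $|\calR|r$ types. By normalization, $A(\xs)\theta$
reaches $F\theta$.

\begin{proposition}\label{prop:push}
Every path from $H$ to $H'$ contains, at strictly increasing positions, terms
$H_0,\dots,H_n=H'$ such that $H_0$ is a subterm of $H$ and each $H_{k+1}$ arises
from $H_k$ by a push. Hence the reachable terms are exactly those that arise from
subterms of $E_0$ by sequences of pushes.
\end{proposition}

\begin{proof}
For the empty path take $H_0=H$. Given $H_0,\dots,H_n$, extend the path by a step
from $H_n$ to $G$. If $G$ is a subterm of $H_0$, take $G$ alone. Otherwise let
$k\leq n$ be largest such that $G$ is a subterm of none of $H_0,\dots,H_k$, and
write $H_k=A(\xs)\theta$. Then $G$ is a subterm of $F\theta$ for a subterm $F$ of
the right-hand side of a rule for $A$: take $F\theta=H_{k+1}$ if $k<n$, and
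$F\theta=G$ if $k=n$. As $G$ is not a subterm of $H_k$, we have $G=F'\theta$ for
a non-variable subterm $F'$ of $F$. So $H_0,\dots,H_k,G$ is as required.
\end{proof}

\begin{proposition}\label{prop:check}
Given $N\in\Nat$, one can decide whether the reachable terms fall into at most
$N$ classes.
\end{proposition}

\begin{proof}
Let $n_k$ be the number of $\sim_k$-classes that contain reachable terms, so
$1=n_0\leq n_1\leq\cdots$. If $n_N>N$, the answer is no. Otherwise $n_k=n_{k+1}$
for some $k<N$. Then $\sim_k$ restricted to the reachable terms is a
bisimulation, and the answer is yes.

To compute $n_N$, call two terms \emph{alike} if they have the same root and
their corresponding root-successors are $\sim_N$-equivalent. This is a decidable
equivalence of finite index. By Proposition~\ref{prop:basic}(c) it refines
$\sim_N$ and is preserved by pushes of the same type. Collect the subterms of
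$E_0$, and keep adding terms that arise from collected ones by a push and are
alike to none of them. This stops, and by Proposition~\ref{prop:push} the
collected terms then represent exactly the $\sim_N$-classes of reachable terms.
\end{proof}

\subsection{Computing a bound}

Recall that a term is \emph{$s$-small} if it is bisimilar to a term of size at
most $s$. We show that the terms reachable from a bisim-finite $E_0$ are
$s^*$-small for a computable $s^*$.

\subsubsection{Small terms with equal tops}

We write $H=_kH'$ if $H$ and $H'$ coincide on their top $k$ levels. That is, $=_0$
relates all terms, and $H=_{k+1}H'$ if the roots are equal and the corresponding
root-successors are related by $=_k$. By Proposition~\ref{prop:basic}(c),
$H=_kH'$ implies $H\sim_kH'$. We put
\[D=(2d+1)d\qquad\text{and}\qquad c=2\,|\calN|\,(|\calR|r+1)^{D+2dm}.\]

\begin{lemma}\label{lem:gap}
If $T$ is $s$-small, $L$ has size at most $s$, and $T=_eL$ for $e=cs^2$, then
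$T\sim L$.
\end{lemma}

\begin{proof}
Suppose $T\not\sim L$. By Proposition~\ref{prop:basic}(c), two non-bisimilar
terms with the same root have corresponding root-successors with a strictly
smaller eq-level. Starting from $(T_0,L_0)=(T,L)$, we can thus descend $e$ times
to corresponding root-successors $(T_1,L_1),\dots,(T_e,L_e)$ so that the numbers
$\ell_j=\el(T_j,L_j)$ satisfy
\[\omega>\ell_0>\ell_1>\dots>\ell_e.\]
Each $T_j$ reaches $T_{j+1}$ in at most $d$ steps. Take $M_0\sim T$ of size at
most $s$. By bisimilarity there is a path from $M_0$ through terms
$M_1,\dots,M_e$, with at most $d$ steps between consecutive ones, such that
$M_j\sim T_j$. Hence $\el(M_j,L_j)=\ell_j$.

For each $j$ we find a term $M'_j\sim_{\ell_j+1}M_j$ that has a short description.
Let $H_0,\dots,H_n=M_j$ be given by Proposition~\ref{prop:push} for the path from
$M_0$ to $M_j$.

\emph{Case $n<D$.} We put $M'_j=M_j$. This term is determined by a subterm of
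$M_0$ and fewer than $D$ push types.

\emph{Case $n\geq D$.} The term $H=H_{n-D}$ lies on the path at least $D$ steps
before $M_j$. So it lies between $M_i$ and $M_{i+1}$ for some $i$ with
$j-i\geq2d+1$, and
\[\ell_i-2d\geq\ell_j+1.\]
Each root-successor of $H$ is reached from $M_i$ in at most $2d$ steps, and
$M_i\sim_{\ell_i}L_i$. By Proposition~\ref{prop:basic}(a), each of them is
therefore $\sim_{\ell_j+1}$-equivalent to a term reached from $L_i$ in at most
$2d$ steps. Replace the root-successors of $H$ with these terms, and perform
pushes of the $D$ types that lead from $H$ to $M_j$. The result $M'_j$ satisfies
$M'_j\sim_{\ell_j+1}M_j$ by Proposition~\ref{prop:basic}(c). It is determined by
the subterm $L_i$ of $L$, the root of $H$, at most $m$ sequences of at most $2d$
rules, and $D$ push types.

Each case allows at most $cs/2$ descriptions, and $L_j$ is one of at most $s$
terms. So there are at most $cs^2=e$ different pairs $(M'_j,L_j)$. But
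$\el(M'_j,L_j)=\ell_j$ by Proposition~\ref{prop:basic}(b), so the $e+1$ pairs are
all different, a contradiction.
\end{proof}

\subsubsection{Pumping a substitution}

Let $\sigma$ be a substitution whose values are finite terms. The variables that
are themselves values of $\sigma$ form the set $\bare(\sigma)$. Clearly
\begin{equation}\label{eq:bare}
\bare(\sigma\tau)=\{\,y\tau\mid y\in\bare(\sigma)\text{ and }y\tau
\text{ is a variable}\,\}.
\end{equation}
We call $\sigma$ a \emph{pump} on $X\subseteq\{x_1,\dots,x_m\}$ if $X$ is both its
domain and the set of variables occurring in its values. Powers of a pump are
pumps.

For example, $x_1\sigma=A(x_1,x_2)$, $x_2\sigma=x_2$ defines a pump with
$\bare(\sigma)=\{x_2\}$. The terms $x_1\sigma^k\theta$ converge to the regular
term $L=A(L,x_2\theta)$, which depends on $x_2\theta$ but not on $x_1\theta$.

\begin{lemma}\label{lem:pump}
For a pump $\sigma$ on $X$ one can compute a polynomial $f_\sigma$ such that the
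following holds for all $s\geq1$ and all $\theta$ with domain $X$. If the terms
$x\sigma^k\theta$ ($x\in X$, $k\in\Nat$) fall into finitely many classes, and
$y\theta$ is $s$-small for all $y\in\bare(\sigma)$, then all values of $\theta$
are $f_\sigma(s)$-small.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:basic}(c) we may assume that $y\theta$ has size at most
$s$ for $y\in\bare(\sigma)$. Put $\pi=\sigma^{m!}$ and
$Y=\bare(\pi)\subseteq\bare(\sigma)$. The $m!$-th power of a partial function on
at most $m$ points is idempotent. Applied to the function $x\mapsto x\sigma$,
defined where $x\sigma$ is a variable, this gives $y\pi=y$ for $y\in Y$. Let
$h\geq1$ bound the sizes, and hence the heights, of the values of $\pi$.

Each value of $\pi$ belongs to $Y$ or has a nonterminal root. So the equations
\[x\lambda=(x\pi)\lambda\quad(x\in X),\qquad y\lambda=y\theta\quad(y\in Y)\]
have a solution $\lambda$, obtained by plugging graph presentations of the terms
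$x\pi$ and $y\theta$ into one another. Its values have size at most $s'=m(h+s)$.
By induction on $k$ we have
\begin{equation}\label{eq:conv}
x\pi^k\theta=_kx\lambda\qquad(x\in X).
\end{equation}
Indeed, if $x\pi=y\in Y$, then both sides equal $y\theta$ for $k\geq1$. Otherwise
the nonterminal root of $x\pi$ adds one level of agreement in the induction step.

The eq-level of $x\pi^k\theta$ and $x\lambda$ is thus at least $k$. By hypothesis
it takes only finitely many values, so it is $\omega$ for all large $k$. Fix the
least $k$ such that $x\pi^k\theta\sim x\lambda$ for all $x\in X$.

Let $j\leq k$ and $x\in X$. As $\pi^j$ is a pump, $x$ occurs in some $z\pi^j$, at
depth at most $jh$. So $x\pi^{k-j}\theta$ is reached from $z\pi^k\theta$ in at
most $jhd$ steps. Matching these steps from $z\lambda$ shows that
\begin{equation}\label{eq:small}
x\pi^{k-j}\theta\ \text{ is $(s'+jhdr)$-small.}
\end{equation}
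Put $e=c(s'+hdr)^2$. If $k>e$, then \eqref{eq:small} for $j=1$, together with
\eqref{eq:conv} and Lemma~\ref{lem:gap}, gives $x\pi^{k-1}\theta\sim x\lambda$
for all $x\in X$, against the choice of $k$. So $k\leq e$, and \eqref{eq:small}
for $j=k$ proves the lemma with $f_\sigma(s)=s'+ehdr$.
\end{proof}

\subsubsection{All reachable terms are small}

\subparagraph*{The graph of pushes.}
A push may discard root-successors, and we keep track only of those that will be
used. Let $V$ be the set of pairs $(A,X)$, where $A\in\calN$ and $X$ is a subset
of the variables of $A(\xs)$. Each push type $(A,B(F_1,\dots,F_n))$ and each
$Z\subseteq\{x_1,\dots,x_n\}$ give an edge from $(A,X)$ to $(B,Z)$. Its
\emph{label} is the substitution $x_i\mapsto F_i$ with domain $Z$, and $X$ is the
set of variables occurring in the values of this label. A walk with edge labels
$\rho_1,\dots,\rho_n$ has the label $\rho_n\cdots\rho_1$, which is the identity
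if $n=0$. A \emph{loop} is a closed walk, possibly empty. The label of a loop at
$(A,X)$ is a pump on $X$.

A substitution $\theta$ is \emph{realized at} $(A,X)$ if it is the restriction to
$X$ of some $\theta'$ such that $A(\xs)\theta'$ is reachable. The values of
$\theta$ are then reachable. If $\theta$ is realized at the start of a walk with
label $\tau$, then $\tau\theta$ is realized at its end. We call $\theta$
\emph{$s$-small} if all its values are.

\begin{lemma}\label{lem:loop}
For each $v\in V$ one can compute a polynomial $f_v$ such that the following
holds if $E_0$ is bisim-finite. If $\theta$ is $s$-small and realized at $v$, and
$\tau$ is the label of a loop at $v$, then $\tau\theta$ is $f_v(s)$-small.
\end{lemma}

\begin{proof}
Among the labels of loops at $v$, choose $\sigma$ with $|\bare(\sigma)|$ minimal,
and put $f_v=f_\sigma$. This choice is effective. Suppose that two suffixes of a
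loop start at the same vertex and their labels have the same bare set. By
\eqref{eq:bare}, deleting the part between their starts does not change the bare
set of the loop's label. So it suffices to try the loops shorter than $2^m|V|$.

Now $\sigma\tau$ is also the label of a loop at $v$, so
$|\bare(\sigma\tau)|\geq|\bare(\sigma)|$. By \eqref{eq:bare}, $y\tau$ must be a
variable for every $y\in\bare(\sigma)$. Hence $y\tau\theta$ is a value of
$\theta$, and is $s$-small. All substitutions $\sigma^k\tau\theta$ are realized at
$v$, so their values fall into finitely many classes. Apply
Lemma~\ref{lem:pump} to $\sigma$ and $\tau\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $s_0$ be the number of nodes in the presentation of $E_0$. Compute
\[g(s)=r+ms+\sum_{v\in V}f_v(s),\qquad s^*=g^{2|V|}(s_0),\]
where the exponent denotes iteration. Assume that $E_0$ is bisim-finite. We show
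that every reachable term $G$ is $s^*$-small.

By Proposition~\ref{prop:push}, $G$ arises by pushes from a subterm of $E_0$.
Follow these pushes backwards, starting with the set of all variables of
$B(\xs)$, where $B$ is the root of $G$. This gives a walk with some label $\tau$,
and an $s_0$-small $\theta$ realized at its start, such that $G=B(\xs)\tau\theta$.

Split the walk at the last visit to its first vertex, split off the next edge,
and repeat. This cuts it into at most $|V|$ loops, separated by single edges.
Along each piece an $s$-small realized substitution turns into a $g(s)$-small
one. For a loop this is Lemma~\ref{lem:loop}. For an edge it follows from
Proposition~\ref{prop:basic}(c), which gives the bound $r+ms$. There are fewer
than $2|V|$ pieces, and one more application of $g$ accounts for the root $B$.
So $G$ is $s^*$-small.

Counting graph presentations, there are at most $N=(|\calN|(s^*)^m)^{s^*}$
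variable-free terms of size at most $s^*$. Thus $E_0$ is bisim-finite iff the
reachable terms fall into at most $N$ classes, which is decidable by
Proposition~\ref{prop:check}.
\end{proof}

\section{Additional Remarks}\label{sec:remarks}

The bound $N$ is elementary in the size of the input. The numbers $d$ and $|V|$,
and $h$ for the chosen loops, are at most exponential. So $g$ is a quadratic
polynomial with at most doubly exponential coefficients, $s^*$ is at most triply
exponential, and $N$ is at most fourfold exponential. For the doubly exponential
bound and the exact complexity of the problem, see~\cite{GP23}.

Lemma~\ref{lem:gap} holds without any assumption of bisim-finiteness, but it
needs the agreement of $T$ and $L$ to be syntactic. With $\sim_e$ in place of
$=_e$ it would yield an elementary algorithm for bisimilarity of first-order
grammars, a problem that is Ackermann-hard~\cite{Jancar14}.

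\section*{Appendix}

\subsection*{Normalization of grammars}

For completeness we recall the construction from~\cite{Jancar20}. Let $U$ be a
set of pairs $(A,i)$, where $i$ is an argument position of $A$. The term
$\cut_U(H)$ arises from $H$ by deleting the $i$th subtree of every $A$-labelled
node, for all $(A,i)\notin U$. Start with $U=\emptyset$. As long as possible, add
a new pair $(A,i)$ such that $x_i$ occurs in $\cut_U(E)$ for some rule
$A(\xs)\gt{a}E$. Write $\cut$ for $\cut_U$ with the final $U$.

Replace each rule $A(\xs)\gt{a}E$ with $\cut(A(\xs))\gt{a}\cut(E)$, lowering the
arities and renumbering the variables. These are proper rules, since $U$ cannot
be extended. As $\cut$ commutes with substitution, the pairs $(H,\cut(H))$ form a
bisimulation between the old and the new LTS. So we may replace $E_0$ with
$\cut(E_0)$, whose presentation is obtained by deleting arcs.

Let $m$ and $r$ refer to the new grammar. If $(A,i)$ was the $k$th pair added,
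then $\cut(A(\xs))$ reaches $x_i$ in at most $(r+1)^k$ steps, by induction on $k$.
Indeed, apply the rule that caused the addition, and then descend to $x_i$
through fewer than $r$ positions, all of which were added earlier. So the new
grammar is normalized, with $d=(r+1)^{m|\calN|}$.

\end{document}
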